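\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\no}[1]{\,{:}#1{:}\,}

\begin{document}

\title{\bf Uneventful Horizon to All Orders\\ in $D$-Dimensional Effective Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Higher-derivative interactions have been argued to create a firewall, or to invalidate the effective theory of Hawking radiation, within the scrambling time. We prove that the horizon stays uneventful at every order of perturbation theory. We consider massless scalar fields with arbitrary local interactions, acting within any fixed number of radii of a spherical evaporating black hole in $D\geq4$ dimensions. The $N$-th order term of the energy-momentum tensor at the horizon is at most $C_N\,\bar a^{-D}(\bar a\Lambda)^{-N}$, where $\bar a$ is the instantaneous Schwarzschild radius and $\Lambda$ is the cutoff. The constant $C_N$ is independent of time and of the initial mass, so the bound holds beyond the Page time. The exponential growth found earlier in particle-creation amplitudes comes from a sharp boundary of the integration region. It survives in out-of-time-order amplitudes, whose exponent and coefficient we compute.
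\end{abstract}

\section{Introduction}

Whether the horizon of a large black hole stays uneventful is a central question in the information problem \cite{Mathur,AMPS}. The usual reason to believe that it does, within effective theory, is the nice-slice argument \cite{Polchinski}. The geometry changes slowly on suitable time slices, so high-energy modes should remain in their ground state. For interacting fields this argument is heuristic, and it has been challenged.

Ho and Yokokura \cite{HY} for $D=4$, and Ho \cite{Ho} for $D\geq4$, computed first-order amplitudes for particle creation by higher-derivative interactions. They found exponential growth, reaching order one at the scrambling time, and inferred a firewall. Ho, Kawai and Yokokura \cite{HKY} repeated the calculation with wave packets. They withdrew the firewall interpretation on grounds of momentum conservation, but concluded that the effective theory cannot predict Hawking radiation after the scrambling time. This conclusion was developed in Refs.~\cite{HK,HKS}, and models in which the radiation stops at that time continue to be studied \cite{CHS}. The role of higher-derivative terms is also raised as an open issue in Ref.~\cite{Jacobson}.

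In this paper we decide the question to all orders, loops included. The results are the following.
\begin{itemize}
\item Local expectation values on both sides of the horizon are bounded uniformly in time at each order. The expansion parameter is $1/(\bar a\Lambda)$ throughout the evaporation, until $\bar a$ itself approaches $1/\Lambda$.
\item Couplings to the collapsing matter have a vanishing effect on the late radiation. Amplitudes from the vacuum to any normalized state grow at most polynomially.
\item The forward amplitude of a late Hawking quantum does grow exponentially, and reaches order one at the scrambling time. This is where the trans-Planckian problem appears.
\end{itemize}

We use the local renormalization theory of Refs.~\cite{BF,HW}, the description of states by smooth functions in Ref.~\cite{HR}, and Schlue's decay theorem for classical waves \cite{Schlue}. The closest earlier results that we know are the free-field derivation of Hawking radiation by Fredenhagen and Haag \cite{FH}, and the theorem of Galanda, Pinamonti and Sangaletti \cite{GPS}. The latter excludes secular growth for spatially compact interactions under a hypothesis on the late-time behavior of the state. Here we assume nothing about the state at late times. We must also deal with a shrinking horizon, and with modes whose derivatives grow exponentially toward the past.

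We set $\hbar=c=1$ and $G_N=\ell_p^{D-2}$, and take $\Lambda\lesssim1/\ell_p$. All series in the couplings are formal power series.

\section{Effective theory in $D$ dimensions}

On a smooth globally hyperbolic spacetime $M$, consider
\begin{align}
{\cal L}=-\frac12(\nabla\phi)^2+\sum_{k\geq1}\eps^k\sum_A\lambda_{k,A}(x)\,{\cal O}_A(x).
\label{L}
\end{align}
Each ${\cal O}_A$ is a monomial in $\phi$ and its covariant derivatives, of any order, and finitely many occur for each $k$. The couplings $\lambda_{k,A}$ are smooth real tensor fields. They include the curvature and the background fields of the collapsing matter. Having several scalar fields only adds an index to what follows.

\subsection{Physical States}

Let $|0\rangle$ be a quasi-free Hadamard state of the free field, and let $W(x,y)=\langle0|\phi(x)\phi(y)|0\rangle$. Every element of the wave front set ${\rm WF}(W)$ consists of a nonzero future-directed null covector at $x$ and a nonzero past-directed one at $y$, with $x$ and $y$ on a common null geodesic \cite{Radzikowski}.

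The operators of perturbation theory are finite sums
\begin{align}
A=\sum_n\int a_n(y_1,\dots,y_n)\no{\phi(y_1)\cdots\phi(y_n)},
\qquad
{\rm WF}(a_n)\cap({\cal C}_+^n\cup{\cal C}_-^n)=\emptyset,
\label{A}
\end{align}
which are multiplied by Wick's theorem \cite{BF,HW}. Here the $a_n$ are compactly supported distributions and ${\cal C}_\pm$ are the closed light cones. We say that $A$ is supported in a set if all its kernels are.

A state $\omega$ is described by the functions
\begin{align}
\Psi_n(x_1,\dots,x_n)=\omega\big(\no{\phi(x_1)\cdots\phi(x_n)}\big),
\end{align}
which solve the wave equation in each argument. The continuous states are exactly those with smooth $\Psi_n$, and then $\omega(A)=\sum_n\int a_n\Psi_n$ \cite{HR}. We describe in the same way linear functionals that are not positive. If the two-point function used for normal ordering is changed from $H$ to $H'$, the generating function $\Psi(h)=\sum_n\Psi_n(h^{\otimes n})/n!$ changes by
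\begin{align}
\Psi(h)\;\to\;\Psi(h)\,e^{\frac12(H-H')(h,h)}.
\label{reorder}
\end{align}

\subsection{Criteria for Breakdown}

Let $I$ be the integral of the interaction in eq.~\eqref{L}, and let $S(I)={\cal T}e^{iI}$ for compactly supported couplings. Renormalized time-ordered products with the following properties exist, whether or not the interaction is renormalizable \cite{BF,HW}.
\begin{itemize}
\item[(Q1)] $S(I)$ is unitary. Its coefficients have the form \eqref{A} and are supported where the couplings are. They are multilinear and continuous in the couplings, and covariant under isometries between causally convex regions.
\item[(Q2)] If the support of $I_1$ does not meet the causal past of the support of $I_3$, then
\begin{align}
S(I_1+I_2+I_3)=S(I_1+I_2)\,S(I_2)^{-1}S(I_2+I_3).
\label{causal}
\end{align}
\item[(Q3)] A time-ordered product of local monomials is a finite sum of normal-ordered products times numerical distributions $\theta(y_1,\dots,y_m)$. No element of ${\rm WF}(\theta)$ has exactly one nonzero covector.
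\end{itemize}
The last statement follows from the microlocal spectrum condition. Momentum flowing between distinct points leaves a nonzero total at both the earliest and the latest of them, while momentum exchanged at a single point sums to zero.

The interacting field is
\begin{align}
{\cal O}_I(x)=S(I)^{-1}\,{\cal T}\big({\cal O}(x)\,e^{iI}\big).
\end{align}
By eq.~\eqref{causal} it depends only on the couplings in the causal past of $x$.

There are three natural tests of the expansion. One can examine expectation values $\langle0|{\cal O}_I|0\rangle$, creation amplitudes $\langle f|S|0\rangle$, or forward amplitudes $\langle f|S|f\rangle$. References~\cite{HY,Ho,HKY} use the second. We shall treat all three.

\section{Near-Horizon Geometry}
\label{geometry}

\subsection{Geometry in Comoving Coordinates}

We describe the evaporating black hole by the ingoing Vaidya metric
\begin{align}
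ds^2=-\Big[1-\big(\bar a(v)/r\big)^{D-3}\Big]dv^2+2\,dv\,dr+r^2d\Omega^2 .
\end{align}
The radius $\bar a$ is initially equal to $a_0$ and is non-increasing. Define
\begin{align}
\rho=\frac r{\bar a},\qquad dw=\frac{dv}{\bar a},\qquad
\beta=\frac{d\bar a}{dv}=\frac{d\log\bar a}{dw}.
\end{align}
We consider any history with $\bar a\Lambda\geq1$ and
\begin{align}
|\del_w^m\beta|\leq c_m(\bar a\Lambda)^{-(D-2)},\qquad m=0,1,2,\dots
\label{rate}
\end{align}
This includes the law $\beta=-\sigma(\ell_p/\bar a)^{D-2}$ of Ref.~\cite{Ho}, switched on smoothly.

In these coordinates, familiar from the self-similar case of constant $\beta$,
\begin{align}
ds^2=\bar a^2\big(\hat g+2\beta\rho\,dw^2\big),\qquad
\hat g=-f\,dw^2+2\,dw\,d\rho+\rho^2d\Omega^2,
\end{align}
where $f=1-\rho^{-(D-3)}$. Thus $\hat g$ is the static black hole of unit radius, with surface gravity $\kappa=(D-3)/2$. After the rescaling $\phi\to\bar a^{-(D-2)/2}\phi$, the free action becomes the free action on $\hat g$ plus the vertices
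\begin{align}
\beta\rho\,(\del_\rho\phi)^2+\frac{D-2}2\,\beta\,\phi\,\del_\rho\phi .
\label{beta}
\end{align}
An operator of dimension $D+k$ with coefficient $\Lambda^{-k}$ becomes $(\bar a\Lambda)^{-k}$ times a sum of local monomials. Their coefficients are polynomials in $\beta$ and its derivatives, multiplied by stationary functions. The total loss of mass is not treated as small. Only its rate is.

We define the effective theory as the perturbation theory \eqref{L} on $\hat g$, with eq.~\eqref{beta} among the vertices. The couplings are therefore renormalized at the scale $1/\bar a$. Further smooth corrections to the metric, suppressed by powers of $1/(\bar a\Lambda)$, would only add vertices.

Let $t=w-\gamma(\rho)$, where $\gamma'=1$ for $\rho\leq3/2$, $\gamma'=1/f$ for $\rho\geq2$, and $1\leq\gamma'\leq1/f$ in between. The slices of constant $t$ are spacelike and cross the horizon. We assume that $M$ contains
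\begin{align}
M_+=\{t>-1,\ \rho>\rho_0\}
\end{align}
with the metric $\hat g$, as a causally convex subset. Here $\rho_0<1$ is a fixed number close to $1$, chosen in App.~\ref{waves}. The rest of $M$ contains the collapse, which is smooth but otherwise arbitrary. We write $\tau$ for the translation $t\to t+1$.

The couplings are supported in
\begin{align}
K_c\cup\{t\geq0,\ \rho_1\leq\rho\leq R\},\qquad \rho_0<\rho_1<1 .
\end{align}
The compact set $K_c$ covers the collapse and does not meet the causal future of $M_+\cap\{t>1\}$. Switching off the couplings near $\rho_1$, inside the horizon, has no effect at larger radii. The outer radius $R$ is arbitrary but fixed. It is an infrared cutoff, beyond which the field propagates freely on $\hat g$. Reference~\cite{Ho} also works in a finite range of radii.

A family of interactions is called \emph{bounded} if these supports and the list of monomials are fixed, and every derivative of each $\lambda_{k,A}$ is bounded uniformly over spacetime and over the family. On $M_+$, components and derivatives refer to the regular chart $(t,\rho,\text{angles})$.

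We will also need the Kruskal coordinates $V=e^{\kappa w}$ and $U=-e^{-\kappa(w-2\rho_*)}$, where $d\rho_*=d\rho/f$. A delay by a time $T$ acts as
\begin{align}
(U,V)\to(\delta\,U,\ V/\delta),\qquad \delta\equiv e^{-\kappa T}.
\end{align}

\subsection{Initial State}

Besides the Hadamard property, we impose two conditions on the state at early times and large distances. For a function on a slice of constant $t$, define
\begin{align}
{\cal E}_k[u]=\int\Big(\rho^{-2}|u|^2+\sum_{1\leq|\alpha|\leq k}|\del^\alpha u|^2\Big)\rho^{D-2}\,d\rho\,d\Omega ,
\end{align}
where $\del$ stands for time and Cartesian derivatives.
\begin{itemize}
\item[(S1)] For some $R_0$, $W$ is invariant under time translations as long as both points stay in $\{-1<t<2,\ \rho>R_0\}$.
\item[(S2)] For each compact $K\subset M$ there is $R_K\geq2$ such that $\{0\leq t\leq1,\ \rho\geq R_K\}$ is spacelike to $K$. On this region each ${\cal E}_k[\del_y^\alpha W(y,\cdot)]$ is bounded, uniformly for $y\in K$ and $0\leq t\leq1$.
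\end{itemize}
In App.~\ref{ground} we verify both conditions for a static star that starts to collapse at a finite time, with the field initially in its ground state.

\subsection{Linear Waves}

For a function of $n$ points, let $\|\Psi\|_j$ denote any seminorm of the form
\begin{align}
\sup\big|\del_{x_1}^{\alpha_1}\cdots\del_{x_n}^{\alpha_n}\Psi\big|,
\end{align}
with $|\alpha_i|$ bounded, all $t_i\geq j$, and all $\rho_i$ in a compact subset of $(\rho_0,\infty)$. The times $t_i$ vary independently. An inequality $\|\Psi'\|_j\lesssim\|\Psi\|_j$ means that each seminorm on the left is bounded by a constant times some seminorm on the right, uniformly in $j$. A finite loss of derivatives is therefore allowed.

Fix $p$ with $1<p<3/2$. The following lemma is derived from Ref.~\cite{Schlue} in App.~\ref{waves}.

\begin{lemma}\label{decay}
Let $u$ be a smooth solution of the wave equation for $t\geq0$.

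(a) If its data at $t=0$ vanish for $\rho\geq L$, then on each compact range of $\rho$ every derivative of $u$ is bounded by $C(1+t)^{-p}$ times a $C^s$ norm of the data on a compact range. Here $C$ and $s$ do not depend on $u$ or $t$.

(b) If its data are supported in $\rho\geq2$, then $\|u\|_0^2\lesssim{\cal E}_k[u]\big|_{t=0}$ for some $k$.
\end{lemma}

Given $R_1\geq2$, choose a smooth $\zeta(\rho)$ equal to $1$ for $\rho\leq R_1$ and to $0$ for $\rho\geq R_1+1$. Let $Pu$ be the solution whose data at $t=0$ are $\zeta$ times those of $u$, and let $Q=1-P$. By Lemma~\ref{decay}(a),
\begin{align}
|\del^\alpha Pu|\lesssim(1+t)^{-p}\|u\|_0,\qquad \|Qu\|_0\lesssim\|u\|_0 .
\label{PQ}
\end{align}
These estimates apply to one argument of a function of several points, with the other arguments as parameters.

\begin{lemma}\label{leg}
Let $\Delta$ be a smooth solution in each of $n$ arguments. If its data at $t_1=\dots=t_n=0$ vanish whenever all $\rho_i\geq R_1$, then on compact ranges of the radii
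\begin{align}
|\del^\alpha\Delta|\lesssim\|\Delta\|_0\sum_{i=1}^n(1+t_i)^{-p}.
\end{align}
\end{lemma}

\begin{proof}
The data of $Q_1\cdots Q_n\Delta$ vanish, so $\Delta=\sum_iP_iQ_1\cdots Q_{i-1}\Delta$. Now use eq.~\eqref{PQ}.
\end{proof}

\begin{lemma}\label{shift}
The function $d(x,y)=W(\tau x,\tau y)-W(x,y)$ is smooth on $M_+\times M_+$ and has $\|d\|_0<\infty$. Its data at $t=0$ vanish when both radii exceed $R_0$.
\end{lemma}

\begin{proof}
The two terms have the same antisymmetric part, so $d$ is symmetric. Its wave front set is then contained in both ${\cal C}_+\times{\cal C}_-$ and ${\cal C}_-\times{\cal C}_+$, and is empty. The vanishing of the data is (S1).

Take $R_1>R_0$, so that $Q_xQ_yd=0$. The term $P_xP_yd$ is bounded by Lemma~\ref{decay}(a). For $x$ in a compact part of the initial slice, $Q_y\del_x^\alpha d(x,\cdot)$ has bounded energies ${\cal E}_k$. This follows from (S2) at large radii and from smoothness elsewhere. Lemma~\ref{decay}(b) in $y$, followed by Lemma~\ref{decay}(a) in $x$, bounds $P_xQ_yd$. The term $Q_xP_yd$ is its transpose.
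\end{proof}

\section{Effective Theory in Near-Horizon Region}

\subsection{An Example}
\label{example}

We first locate the origin of the large amplitudes, in the $s$-wave approximation in which they were computed. This subsection is not used in the later proofs.

The outgoing field is $\varphi(U)=\int_0^\infty d\Omega\,(4\pi\Omega)^{-1/2}(a_\Omega e^{-i\Omega U}+{\rm h.c.})$. Let $\psi$ be smooth with compact support in $U<0$. This wave packet, delayed by $T$, defines
\begin{align}
b^\dagger=-2i\int dU\,\psi(U/\delta)\,\del_U\varphi,\qquad
\langle0|\varphi(U)\,b^\dagger|0\rangle=\psi^+(U/\delta).
\end{align}
Here $\psi^+(Y)=\int_0^\infty\frac{d\Omega}{2\pi}\hat\psi(\Omega)e^{-i\Omega Y}$ is the positive-frequency part of $\psi$. Unlike $\psi$, it extends behind the horizon. The norm of $(b^\dagger)^m|0\rangle$ is independent of $T$.

After integration over $V$, a vertex with $m$ outgoing legs takes the form
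\begin{align}
X=\int dU\,G(U)\no{\del_U^{n_1}\varphi\cdots\del_U^{n_m}\varphi},\qquad n_i\geq1,\quad s\equiv\sum_in_i ,
\end{align}
where background fields and soft ingoing legs are included in $G$. With $F=\prod_i\del_Y^{n_i}\psi^+$, the amplitude is
\begin{align}
{\cal M}=\langle0|X(b^\dagger)^m|0\rangle=m!\,\delta^{1-s}\int dY\,G(\delta Y)F(Y).
\end{align}
If $G$ is smooth with compact support, Fourier transformation gives
\begin{align}
{\cal M}=m!\,\delta^m\int_0^\infty\prod_i\Big[\frac{d\Omega_i}{2\pi}(-i\Omega_i)^{n_i}\hat\psi(\delta\Omega_i)\Big]\,
\hat G\Big(-\sum_i\Omega_i\Big)=O(e^{-m\kappa T}),
\label{smooth}
\end{align}
because $\hat\psi$ is bounded and $\hat G$ decreases rapidly. If instead the integral is stopped sharply at $U=\delta Y_1$, dominated convergence gives
\begin{align}
{\cal M}=m!\,e^{(s-1)\kappa T}\Big[G(0)\int_{-\infty}^{Y_1}F\,dY+o(1)\Big].
\label{sharp}
\end{align}
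The omitted region cancels this leading term, since $F$ has only positive frequencies and $\int F\,dY=0$.

The vertex of Ref.~\cite{Ho} has $m=1$ and $s=n$, and its integral is stopped on a time slice. The bracket in eq.~\eqref{sharp} is then the boundary value $G(0)\,\del^{n-1}\psi^+(Y_1)$. The prefactor is the $(n-1)$-th power of the blue shift, as in eq.~(4.8) of that paper. The vertex of Ref.~\cite{HKY} has $m=2$ and $s=2n$, and its integral covers only $U<0$. Equation~\eqref{sharp} with $Y_1=0$ gives the growth $e^{(2n-1)\kappa T}$ of their eq.~(5.21).

One might object that the region behind the horizon cannot affect the radiation. This is true of expectation values. For $m=2$, the first-order change in the particle number is $i\langle0|[b^\dagger b,X]|0\rangle$, which involves $G$ only on the support of the packet. It is therefore unchanged by a cut at the horizon, and is $O(e^{-2\kappa T})$ by the argument of eq.~\eqref{smooth}.

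\subsection{Evolution over a Finite Time}

We return to the full $D$-dimensional theory. The next lemma shows that an operation of finite duration preserves the class of states that stay regular at all later times.

\begin{lemma}\label{step}
Let $A$ and $B$ be coefficients of products of $S$-matrices and their inverses, with couplings supported in a compact set $K$. Let $\omega$ have smooth $\Psi_n$ with $\|\Psi_n\|_0<\infty$. Assume either that $K\subset M_+\cap\{t>0\}$, or that $\omega$ is the state $|0\rangle$. Then $\omega'(X)=\omega(AXB)$ has smooth $\Psi'_n$, and
\begin{align}
\|\Psi'_n\|_0\lesssim\max_{m\leq m_0}\|\Psi_m\|_0
\end{align}
for some finite $m_0$. The estimate is uniform over bounded families of couplings.
\end{lemma}

\begin{proof}
By Wick's theorem, $\Psi'_n$ is a finite sum of terms
\begin{align}
Z=\int a(y,z,\xi)\,b(y',z',\xi')\,W(y,x)\,W(z,z')\,W(x',y')\,\Psi(\xi,\xi',x'').
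\label{Z}
\end{align}
Each letter stands for a list of points and each $W$ for a tensor power. The kernels $a$ and $b$ belong to $A$ and $B$, and $(x,x',x'')$ are the $n$ external points. Let $Z_\psi(x,x')$ be the same integral with $\Psi$ replaced by an arbitrary smooth function $\psi(\xi,\xi')$.

We claim that $Z_\psi$ is smooth. First integrate $a$ against $W(y,x)W(z,z')\psi(\xi,\xi')$. In every singular direction of this kernel, the covectors at $(y,z,\xi)$ lie in ${\cal C}_+$ and are not all zero. By eq.~\eqref{A} and Theorem 8.2.13 of Ref.~\cite{Hormander}, the result is smooth in $(x,z',\xi')$. Now integrate $b$ against this function times $W(x',y')$. The same argument applies with ${\cal C}_-$, which proves the claim. It also applies with $x''$ as an additional variable of $\psi$, so $Z$ is smooth.

As a distribution, $Z_\psi$ depends continuously on $\psi$ and on each coupling. By the closed graph theorem it does so as a smooth function. A separately continuous multilinear map on Fr\'echet spaces is continuous. Hence each local $C^s$ norm of $Z_\psi$ is bounded by some $C^{s'}$ norm of $\psi$ near $K$, uniformly over bounded families of couplings.

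It remains to control late times. Enlarge $K$ slightly, take $R_1\geq R_K$, and insert $1=P+Q$ in each of the variables $x,x'$. In a variable carrying $Q$, the factor $W(y,x)$ or $W(x,y)$ is replaced by $[QW(y,\cdot)](x)$, since the two orderings agree at spacelike separation. By (S2) and Lemma~\ref{decay}(b), this function is smooth in $y\in K$, and each of its $y$-derivatives has bounded $\|\cdot\|_0$ in $x$.

Fix $x''$ and the variables carrying $Q$ at arbitrary points with $t\geq0$ and radii in a compact range, after taking any given derivatives in them. The factors that depend on these points combine into a smooth function $\psi$ of the attached integration variables. Its derivatives on $K$ are $\lesssim\|\Psi\|_0$, uniformly in the chosen points. What remains is a function of the form $Z_\psi$, with $P$ acting on each of its arguments. Lemma~\ref{decay}(a) bounds it for all $t_i\geq0$ by a local $C^s$ norm of $Z_\psi$, which was estimated above.
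\end{proof}

\subsection{No Firewall}

\begin{theorem}\label{main}
Assume (S1) and (S2), and let the interaction range over a bounded family. For every $N$ the following hold, with constants independent of time and of the member of the family.

(a) For each local monomial ${\cal O}$, the coefficient of $\eps^N$ in $\langle0|{\cal O}_I(x)|0\rangle$ is smooth. It is bounded, with each of its derivatives, for $t\geq3$ and $\rho$ in any compact subset of $(\rho_0,\infty)$. The coefficient is also bounded for a product of interacting fields smeared with a common late translate of fixed test functions.

(b) If two interactions agree for $t\geq t_0$, with $t_0$ fixed, the quantities in (a) differ by $O(t^{-p})$.

(c) If the couplings vanish for $t\geq J$, the coefficient of $\eps^N$ in $\langle f|S(I)|0\rangle$ is at most $C(1+J)^N$ in modulus, for every normalized $|f\rangle$.
\end{theorem}

\begin{proof}
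Choose a smooth $\chi$ with compact support in $(1,3)$ and $\sum_{j\in\mathbb Z}\chi(t-j)=1$. For $j\geq0$, let $I_j$ have the couplings $\chi(t-j)\lambda$ on $M_+$. Let $I_c$ be the remainder, which includes the collapse. Put $S_j=S(I_c+I_0+\dots+I_j)$. For $j\geq1$, eq.~\eqref{causal} gives
\begin{align}
S_j={\cal U}_jS_{j-1},\qquad {\cal U}_j=S(I_j+I_{j-1})\,S(I_{j-1})^{-1},
\end{align}
and ${\cal U}_j$ is supported in $j<t<j+3$. We also set ${\cal U}_0=S_0$.

Define $\omega_j(X)=\langle0|S_j^{-1}XS_j|0\rangle$. Let $\Psi^j_n$ be its functions on $t>j-1$, normal ordered with respect to the translated two-point function
\begin{align}
H_j(x,y)=W(\tau^{-j}x,\tau^{-j}y).
\end{align}
Write $\Psi^j_{n,N}$ for the coefficient of $\eps^N$. We first prove that
\begin{align}
\sup_{j\geq0}\|\Psi^j_{n,N}\|_j<\infty .
\label{key}
\end{align}

Set $\Psi^{-1}_n=\delta_{n0}$ and $\Delta^j=\Psi^j-\Psi^{j-1}$. For $j\geq1$, the passage from $\Psi^{j-1}$ to $\Psi^j$ consists of two operations. We change the ordering from $H_{j-1}$ to $H_j$, and then replace $X$ by ${\cal U}_j^{-1}X{\cal U}_j$. Translate both back by $\tau^{-j}$. The first becomes eq.~\eqref{reorder} with the function $d$ of Lemma~\ref{shift}. By covariance, the second becomes the operation of Lemma~\ref{step}, with a fixed $K$ and couplings in a bounded family.

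The change produced by the first operation involves only functions with fewer points. The change produced by the second involves only lower orders in $\eps$, because ${\cal U}_j=1+O(\eps)$. Thus $\Delta^j_{n,N}$ is linear in $\Psi^{j-1}$, and
\begin{align}
\|\Delta^j_{n,N}\|_j\lesssim\max\|\Psi^{j-1}_{m,N'}\|_j .
\label{tri}
\end{align}
The maximum is over a finite, $j$-independent set of pairs $(N',m)$ that precede $(N,n)$ lexicographically. For $j=0$, Lemma~\ref{step} gives $\|\Delta^0_{n,N}\|_0\leq C$ directly.

Moreover, the data of $\Delta^j_n$ at $t=j$ vanish when all radii exceed a fixed $R_1$. For the first operation this follows from Lemma~\ref{shift}. For the second it holds because ${\cal U}_j$ commutes with fields at spacelike separation.

Now suppose that eq.~\eqref{key} holds for all pairs preceding $(N,n)$. Since $\|\cdot\|_j\leq\|\cdot\|_{j-1}$, the right side of eq.~\eqref{tri} is bounded uniformly in $j$. Lemma~\ref{leg} then gives
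\begin{align}
|\del^\alpha\Delta^j_{n,N}|\leq C\sum_{i=1}^n(1+t_i-j)^{-p}\qquad(t_i\geq j).
\label{inc}
\end{align}
For $t_i\geq J$, the sum of this bound over $0\leq j\leq J$ is at most $Cn\sum_{l\geq1}l^{-p}$, which is finite. The case $n=0$ is trivial, since $\Psi^j_0=1$. This proves eq.~\eqref{key} by induction.

(a) Let $j+3\leq t(x)\leq j+4$, and put $I'=I_j+\dots+I_{j+3}$. Later couplings do not affect ${\cal O}_I(x)$, and eq.~\eqref{causal} gives
\begin{align}
\langle0|{\cal O}_I(x)|0\rangle=
\omega_j\Big(S(I_j)\,S(I')^{-1}\,{\cal T}\big({\cal O}(x)e^{iI'}\big)\,S(I_j)^{-1}\Big).
\label{obs}
\end{align}
Translate back by $\tau^{-j}$, and absorb the factors on either side of the time-ordered product by Lemma~\ref{step}. By (Q3), each order is then a finite sum of integrals $\int\theta(x,y)\,\psi(x,y)\,dy$. Here $\theta$ is independent of $j$, while $\psi$ is a product of couplings and derivatives of the resulting functions $\Psi'$. By eq.~\eqref{key}, $\psi$ lies in a bounded set of smooth functions, with fixed compact support in $y$.

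The wave front set of $\theta$ contains no element whose covectors at $y$ all vanish. The integral is therefore smooth in $x$ \cite[Theorem 8.2.12]{Hormander}. It depends continuously on $\psi$, again by the closed graph theorem, and this gives the bound. A product of smeared fields has the form \eqref{obs} with a longer but fixed time window, and is bounded by Lemma~\ref{step} with $n=0$.

(b) Let $\Gamma^j$ be the difference of the two sets of functions $\Psi^j$, and choose $j_0$ such that the two operators ${\cal U}_j$ agree for $j>j_0$. By eq.~\eqref{inc}, $\|\Gamma^{j_0}\|_J\lesssim(1+J)^{-p}$ for $J\geq j_0$. For $j>j_0$, the increments of $\Gamma^j$ obey eq.~\eqref{tri} with $\Gamma$ in place of $\Psi$, and have the same vanishing data. The same induction now yields
\begin{align}
\|\Gamma^J_{n,N}\|_J\lesssim(1+J)^{-p}+\sum_{j=j_0+1}^J(1+j)^{-p}(1+J-j)^{-p}\lesssim(1+J)^{-p}.
\end{align}
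The estimates in (a) are linear in $\Psi^j$, so (b) follows.

(c) The coefficient of $\eps^N$ in $\cdots{\cal U}_1{\cal U}_0$ is a sum of at most $C(1+J)^N$ products $B_{j_k}\cdots B_{j_1}$. Here $k\leq N$, $j_1<\dots<j_k$, and $B_j$ is a coefficient of ${\cal U}_j$. The squared norm of $B_{j_k}\cdots B_{j_1}|0\rangle$ is obtained by applying the operations $\omega\to\omega(B_j^\dagger\,\cdot\,B_j)$ in order of increasing $j$, and evaluating on the identity. Each operation is bounded by Lemma~\ref{step}. Between two of them we change the ordering by
\begin{align}
H_i-H_j=\sum_{l=i+1}^j(H_{l-1}-H_l),
\end{align}
whose seminorms $\|\cdot\|_j$ are uniformly bounded by Lemmas~\ref{leg} and \ref{shift}. Each product thus has bounded norm on $|0\rangle$, and the Cauchy--Schwarz inequality gives (c).
\end{proof}

We now apply the theorem to the evaporating black hole of Sec.~\ref{geometry}. Keep the dimensionless coefficients of the operators, the constants $c_m$, the radius $R$, and the collapse and initial state in units of $a_0$ fixed.

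\begin{corollary}
For $t\geq3$ and $r/\bar a(v)$ in a compact subset of $(\rho_0,\infty)$, the components of the energy-momentum tensor along $\del_v$, $\del_r$ and unit angular vectors satisfy
\begin{align}
\langle T_{\mu\nu}\rangle=\frac1{\bar a^D(v)}\sum_{N\geq0}\frac{T^{(N)}_{\mu\nu}}{(\bar a(v)\Lambda)^N},
\qquad |T^{(N)}_{\mu\nu}|\leq C_N .
\label{T}
\end{align}
The constants $C_N$ do not depend on $v$, on $a_0\Lambda$, or on the history $\bar a(v)$ subject to eq.~\eqref{rate}.
\end{corollary}

\begin{proof}
For a point at advanced time $v$, set $\eps=1/(\bar a(v)\Lambda)$. Only couplings at $v'\leq v$ matter, so we may switch the rest off smoothly over one unit of $w$. For $v'\leq v$,
\begin{align}
(\bar a(v')\Lambda)^{-k}=\eps^k\big(\bar a(v)/\bar a(v')\big)^k,
\end{align}
and the last factor is at most $1$. By eq.~\eqref{rate}, its $w$-derivatives are bounded, and it stays bounded during the switching. Likewise $\beta$ is $\eps^{D-2}$ times a function with bounded derivatives. The interactions obtained for all $v$, $a_0$ and histories therefore form one bounded family. After the rescaling, each component of $T_{\mu\nu}$ is $\bar a^{-D}$ times a series in $\eps$ of local monomials with bounded coefficients. Theorem~\ref{main}(a) applies to each of them.
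\end{proof}

In double-null coordinates, with radial metric $-C\,du\,dv$, one has $\del_u=-\frac12C\,\del_r$. Equation~\eqref{T} therefore gives, at every order,
\begin{align}
\langle T_{uu}\rangle=O(C^2/\bar a^D),\quad
\langle T_{uv}\rangle=O(C/\bar a^D),\quad
\langle T_{vv}\rangle=O(1/\bar a^D),
\end{align}
and $\langle T_{\theta\theta}\rangle=O(1/\bar a^{D-2})$. These are the conditions for an uneventful horizon that Ref.~\cite{Ho} expected to fail after the scrambling time.

The same reasoning applies to the counting rate of a detector, whose zeroth order is the free-field Hawking radiation \cite{Hawking,FH}. By Theorem~\ref{main}(b), any interaction confined to the collapsing matter changes this rate by $O(t^{-p})$ at each order.

\subsection{Scrambling Time}

The proof above evolves states only toward the future. We now show that this restriction is essential. Take a real coupling with compact support in $M_+$, and for $n\geq1$ let
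\begin{align}
X=\int\lambda^{\mu_1\cdots\mu_n\nu_1\cdots\nu_n}
\no{\nabla_{\mu_1}\cdots\nabla_{\mu_n}\phi\;\nabla_{\nu_1}\cdots\nabla_{\nu_n}\phi}.
\end{align}
Let $h$ be a real test function outside the horizon, and let $A_T$ be the free field smeared with $h$ delayed by $T$. The state $A_T|0\rangle$ contains one extra late quantum. Its norm is bounded in $T$, by Theorem~\ref{main}(a) with $N=0$.

Let $u$ be the advanced solution with source $h$ on the Kruskal extension of $\hat g$. Let $\Phi(Y,\Omega)$ be its value at $U=Y$ on the past horizon $V=0$. Write the volume element at $U=0$ as $\mu\,dU\,dV\,d\Omega$.

\begin{theorem}\label{oto}
The first-order forward amplitude obeys
\begin{align}
\lim_{T\to\infty}e^{-(2n-1)\kappa T}\langle0|A_TXA_T|0\rangle
=\mu\int d\Omega\Big[\int dV\,\lambda^{U\cdots U}\big|_{U=0}\Big]\Big[\int dY\,(\del_Y^n\Phi)^2\Big].
\label{limit}
\end{align}
There are test functions $h$, supported at arbitrarily large radius, for which $\del_Y^n\Phi\not\equiv0$.
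\end{theorem}

\begin{proof}
Put $u_T(U,V,\Omega)=u(U/\delta,\delta V,\Omega)$. For large $T$, $[A_T,\phi]=\pm iu_T$ on the support of $\lambda$. Evaluating $[A_T,[A_T,X]]$ gives
\begin{align}
\langle0|A_TXA_T|0\rangle=\tfrac12\langle0|A_T^2X+XA_T^2|0\rangle+\int\lambda\,\nabla^nu_T\,\nabla^nu_T .
\end{align}
The first term is bounded by $\sqrt3\,\|A_T|0\rangle\|^2\,\|X|0\rangle\|$, hence uniformly in $T$.

The vector fields $U\del_U$ and $V\del_V$ are stationary, and are smooth on both horizons. By the time reverse of Lemma~\ref{decay}(a), any product of these fields and rotations, applied to $u$, is bounded in the exterior at bounded $\rho$. The same bounds hold for $u_T$. Also $u=0$ for $U>-c$, with some $c>0$.

On the support of $\lambda$, $V$ lies in a compact subset of $(0,\infty)$. There, a derivative of $u_T$ containing $m$ factors of $\del_U$ is $O(|U|^{-m})$, and vanishes unless $U\leq-c\,\delta$. Terms with fewer than $2n$ such factors in total therefore contribute $O(\delta^{2-2n}|\log\delta|)$. With $U=\delta Y$, the remaining term is
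\begin{align}
\delta^{1-2n}\int dY\,dV\,d\Omega\;
\big(\sqrt{-\hat g}\,\lambda^{U\cdots U}\big)(\delta Y,V,\Omega)\,
\big[\del_Y^nu(Y,\delta V,\Omega)\big]^2 .
\end{align}
The integrand is bounded by $C|Y|^{-2n}$ on $Y\leq-c$. Dominated convergence gives eq.~\eqref{limit}.

Finally, let $q$ be a point on the past horizon. The advanced Green function $G_{\rm adv}(q,\cdot)$ is singular along the outgoing radial ray from $q$. Hence near any point of this ray there is an $h$ with $\Phi(q)\neq0$. Since $\Phi$ vanishes for $Y>-c$, this implies $\del_Y^n\Phi\not\equiv0$.
\end{proof}

The limit is positive, for example, if the $V$-integral of the coupling is positive on every horizon generator. If such a vertex enters at order $\eps^k$, its forward amplitude reaches order one after the physical time
\begin{align}
\bar a\,T\simeq\frac{2k}{(2n-1)(D-3)}\;\bar a\log(\bar a\Lambda).
\end{align}
This is a scrambling time. In $\langle0|A_TXA_T|0\rangle$ the late operator acts before the early one, so the amplitude is out of time order. Its exponent $(s-1)\kappa$, with $s=2n$, is the one expected for spin-$s$ exchange in the study of chaos \cite{SS,MSS}.

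\section{Comments}

The trans-Planckian center-of-mass energy emphasized in Refs.~\cite{Ho,HKY} is real. By Theorem~\ref{oto}, the effective theory fails after the scrambling time if one asks how a given late quantum passed through the earlier background. Predicting the radiation does not require an answer to that question. In an expectation value the evolution acts on the state in chronological order, and the red shift keeps the state regular.

Our statements hold order by order. We have not controlled the growth of $C_N$ with $N$, nor effects invisible in the expansion. Ultraviolet models in which the radiation stops \cite{HKS,CHS} are therefore not excluded. What we have shown is that no finite order of the effective theory, in the setting above, signals such a change.

The fields are scalars and the metric is prescribed, so graviton loops are not included. The constants depend on the profile of the collapse, and are not uniform in the limit of a shell of zero thickness. They also depend on the infrared cutoff $R$. We make no claim about secular growth when that cutoff is removed, which is discussed in Refs.~\cite{AGP,Burgess}.

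To summarize, for any local interaction in the near region of a spherical black hole in $D\geq4$ dimensions:
\begin{itemize}
\item An initially uneventful horizon remains uneventful at every order in $1/(\bar a\Lambda)$, through the Page time and until $\bar a$ approaches $1/\Lambda$.
\item Corrections to local measurements of the Hawking radiation are suppressed by the same parameter, with no enhancement at the scrambling time.
\item Exponential growth occurs in out-of-time-order amplitudes, and in creation amplitudes with a sharp boundary, but not in creation amplitudes with smooth couplings.
\end{itemize}

\appendix

\section{Solution to Wave Equation}
\label{waves}

We prove Lemma~\ref{decay}. We use two results of Ref.~\cite{Schlue}, valid for all $D\geq4$.
\begin{itemize}
\item Theorem 2 there gives $|u|\leq Ct^{-3/2+\eta}$ on $1\leq\rho\leq L'$, for $0<\eta<1/4$ and arbitrarily large $L'$. The constant is controlled by a weighted energy of finite order on an initial hypersurface ending at null infinity.
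\item The local red-shift proposition of Sec.~3 there, which follows Ref.~\cite{DR}, provides a stationary timelike vector field. The divergence of its energy current is a positive-definite quadratic form in $\del u$ on the horizon.
\end{itemize}

For part (a), choose the initial hypersurface so that its outgoing null part lies outside the support of $u$. The weighted energy is then controlled by a $C^s$ norm of our data. Time translations and rotations commute with the equation, so $u$ and all its derivatives along them are $O((1+t)^{-p})$ on $1\leq\rho\leq L'$.

For radial derivatives, set $\psi_k=\del_\rho^k(\rho^{(D-2)/2}u)$ in the coordinates $(w,\rho)$. Differentiating the wave equation $k$ times gives
\begin{align}
\big(2\del_w+f\del_\rho+(k+1)f'\big)\psi_{k+1}
=\sum_{i\leq k}\big(c_{ki}(\rho)+d_{ki}(\rho)\nabla^2_\Omega\big)\psi_i ,
\label{transport}
\end{align}
with smooth coefficients. Followed toward the past, the characteristics $d\rho/dw=f/2$ approach $\rho=1$. They therefore stay in any interval of radii containing $1$, and on such a compact interval $f'$ has a positive lower bound. Integrating this damped equation transfers the decay $(1+t)^{-p}$ from the right side to $\psi_{k+1}$. By induction, all derivatives decay on $1\leq\rho\leq L'$.

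Extend the red-shift vector field smoothly across the horizon, keeping it stationary. Choose $\rho_0<1$ so that it is timelike, and its quadratic form is positive definite, on $[\rho_0,1]$. For $\rho'\in(\rho_0,1)$, let $E(t)$ be its energy on $\rho'\leq\rho\leq1$. The flux through the spacelike surface $\rho=\rho'$ only removes energy, and the flux through the horizon has just been bounded. Hence
\begin{align}
\dot E+cE\leq C(1+t)^{-2p},
\end{align}
and $E=O((1+t)^{-2p})$. The same holds after commuting with time translations and rotations. Integration in $\rho$ from the horizon and the Sobolev inequality on the sphere give pointwise decay on $[\rho',1]$. Equation~\eqref{transport} then gives the radial derivatives. This proves (a).

For part (b), finite propagation speed allows us to cut off the data at a large radius. This increases ${\cal E}_k$ by at most a fixed factor. The Killing energy of $\del_t^lu$ on $\rho\geq1$ is non-increasing, and controls $\int_{\rho\geq2}|\del\,\del_t^lu|^2$. Hardy's inequality then controls $\int_{\rho\geq2}\rho^{-2}|\del_t^lu|^2$. The spatial part of the wave operator is elliptic for $\rho>1$. All derivatives of $u$ are therefore bounded for $t\geq0$ on any annulus $L'\leq\rho\leq L'+1$ with $L'\geq3$.

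Multiply $u$ by a radial cutoff that falls from $1$ to $0$ across this annulus. The product has compactly supported data, and solves the wave equation with a bounded source on the annulus. Duhamel's formula and part (a) bound it for all times, because $(1+t)^{-p}$ is integrable. This proves (b).

\section{Ground State of a Static Star}
\label{ground}

Suppose that, outside the causal future of a compact set, $M$ coincides with the spacetime of a static star without a horizon, whose exterior metric is $\hat g$. On the static spacetime the wave equation is $\del_t^2u=-\nu^2u$. The operator $\nu^2$ is positive and elliptic, and obeys Hardy's inequality $\|(1+\rho)^{-1}u\|\leq C\|\nu u\|$. The ground state has
\begin{align}
W=\frac{e^{-i\nu(t-t')}}{2\nu}.
\end{align}
It is a Hadamard state \cite{SV}, and determines one on $M$ by Cauchy evolution. Condition (S1) holds because the region in question lies in the static part for large $R_0$.

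For (S2), Cauchy evolution expresses $\del_y^\alpha\phi(y)$, for $y\in K$, as the field smeared with a distribution supported in a fixed compact part of the static region. These distributions form a bounded set. It thus suffices to consider the static $W$ acting on such distributions, at bounded $t-t'$ and large spatial separation.

At such separations the kernel of $\sin(\nu s)/\nu$ vanishes for bounded $s$, so $W$ reduces to $\cos(\nu(t-t'))/2\nu$. Let $\eta(s)$ be smooth and even, vanish near $s=0$, and equal $1$ for $|s|\geq1$. Define
\begin{align}
m(\nu)=\frac1\pi\int\eta(s)\,\frac{\sin\nu s}s\,ds .
\end{align}
This function is bounded and decreases rapidly as $\nu\to\infty$. For $\nu>0$,
\begin{align}
\big(1-m(\nu)\big)\frac{\cos\nu t}\nu
=\frac1{2\pi}\int\frac{1-\eta(s)}s\,\frac{\sin\nu(s+t)+\sin\nu(s-t)}\nu\,ds ,
\end{align}
and the kernel of the right side also vanishes at large separation. There we may therefore replace $W$ by $m(\nu)\cos(\nu(t-t'))/2\nu$.

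Applied to our distributions, this operator gives solutions $u$ for which $\nu^ku$ and $\nu^{k-1}\del_tu$ are bounded in $L^2$ for every $k\geq1$. Hardy's inequality and elliptic regularity then bound all the energies ${\cal E}_k$, which is (S2).

\end{document}
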